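\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{booktabs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KQ}{\mathsf{KQ}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\KO}{\mathsf{KO}}
\newcommand{\KU}{\mathsf{KU}}
\newcommand{\KSp}{\mathsf{KSp}}
\newcommand{\ko}{\mathsf{ko}}
\newcommand{\ku}{\mathsf{ku}}
\newcommand{\ksp}{\mathsf{ksp}}
\newcommand{\Forg}{\mathsf{Forg}}
\newcommand{\Hyper}{\mathsf{Hyp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\coker}{\operatorname{coker}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

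\title{Hermitian $K$-theory of $\Z$ and an automorphism of $\CC$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Kolderup, R\"ondigs and {\O}stv{\ae}r computed the hermitian $K$-groups of the
integers in all degrees and weights. We give a short proof of their theorem and
correct two of its entries. After $2$-completion, an automorphism of the field
$\CC$ identifies the relative groups of $\Z\to\R$ with the hermitian $K$-groups
of $\CC$ in degrees at least three. This is proved by a single induction, which
starts from the rotation of order four of the lattice $\Z^2$.
\end{abstract}

\tableofcontents

\section{Introduction}

The hermitian $K$-groups of a regular ring are the bigraded homotopy groups of a
motivic spectrum $\KQ$ \cite{CHN}. Over the integers they were determined in all
bidegrees by Kolderup, R\"ondigs and {\O}stv{\ae}r \cite[Theorem 10.12]{KRO}.
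Their proof identifies the very effective slices of $\KQ$ and the first
differentials between them. For higher differentials and extensions it also uses
absolute purity and two earlier $2$-primary computations over $\Z[1/2]$, by
Berrick--Karoubi \cite{BK} in even weights and by
Berrick--Karoubi--{\O}stv{\ae}r \cite{BKO} in odd weights.

Those computations provide a second route to the result. It begins with the
theorem that B\"okstedt's square, formed by the $K$-theories of $\Z[1/2]$, $\R$,
$\mathbb{F}_3$ and $\CC$, is $2$-adically cartesian \cite{Bok,DF,RW}. One
constructs a hermitian version of the square by Brauer lifting, checks it in
degrees zero and one, applies Karoubi induction, and inserts the hermitian
$K$-groups of $\mathbb{F}_3$ \cite{Fri}. Localization and d\'evissage at the
prime $2$ then lead from $\Z[1/2]$ to $\Z$. In even weights this last step is
carried out in \cite[Theorem 3.2.1]{9III}; see also \cite{Sch19}.

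\vspace{0.1in}

The proof below involves only the rings $\Z$, $\R$ and $\CC$. Let
$\iota\colon\R\to\CC$ be the inclusion, and let $\varphi$ be an automorphism of
$\CC$ which raises every root of unity of $2$-power order to its fifth power.
Since $\iota$ and $\varphi\iota$ agree on $\Z$, the difference
$\delta=(\varphi\iota)_*-\iota_*$ is defined on the relative groups of
$\Z\to\R$. We show that, after $2$-completion, it maps them isomorphically to
the groups of $\CC$ in degrees at least three. The induction treats the four
weights and algebraic $K$-theory together. The hermitian statement in an odd
degree implies the $K$-theoretic statement in the next degree, and the latter
advances the hermitian statement by two degrees. Thus no form of B\"okstedt's
square has to be assumed. Slices, finite fields, Brauer lifts, d\'evissage and
the homotopy limit theorem do not enter the argument.

The arithmetic that we quote consists of the algebraic $K$-groups of $\Z$, with
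their involution away from $2$, and the classical $L$-groups of $\Z$. The former
rest on the Milnor and Bloch--Kato conjectures, as do both earlier routes, and
they appear in the answer. No higher hermitian $K$-group of a number ring is
quoted.

Several ideas are borrowed. Climbing the forgetful--hyperbolic sequence with the
five lemma is Karoubi's induction principle \cite{Kar80}, \cite[\S3]{BK}, and
Karoubi already used hermitian $K$-theory to bound $K_3(\Z)$ from below
\cite{Kar73}. Modelling $K(\Z)$ by the fiber of a map from real to complex
$K$-theory is due to B\"okstedt \cite{Bok}, and its hermitian version in
\cite{BK,BKO} is the work closest to ours. Galois automorphisms serve as Adams
operations in Sullivan's proof of the Adams conjecture \cite{Sul}. Our
contribution is the simultaneous induction, its starting point over $\Z$ itself,
and a uniform solution of the extension problems.

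\subsubsection*{Outline of the paper}

Section~\ref{sec:inputs} states the results that we quote.
Section~\ref{sec:fields} describes the groups of $\R$ and $\CC$ and the map
$\delta$ in terms of Bott periodicity. Section~\ref{sec:relative} contains the
induction.

\vspace{0.1in}

In Section~\ref{sec:integers} we deduce all hermitian $K$-groups of $\Z$; see
Theorem~\ref{thm:main}. For $n\geq2$ they are as follows.
\begin{equation}\label{eq:table}
\small
\begin{array}{c|c|c|c|c}
\toprule
n\geq 2 & \KQ_{n,0}(\Z) & \KQ_{n+2,1}(\Z) & \KQ_{n+4,2}(\Z) & \KQ_{n+6,3}(\Z)\\
\midrule
8k   & \Z\oplus\Z/2 & \Z/2\oplus K_n(\Z) & 0 & K_n(\Z)\\
8k+1 & (\Z/2)^3 & \Z\oplus\Z/2 & 0 & \Z^2\\
8k+2 & (\Z/2)^2\oplus K_n(\Z)_\odd & 0 & \Z\oplus K_n(\Z)_\odd & (\Z/2)^2\\
8k+3 & \Z/d_{4k+2} & \Z & \Z/2d_{4k+2} & (\Z/2)^2\\
8k+4 & \Z & K_n(\Z) & \Z/2 & K_n(\Z)\\
8k+5 & 0 & \Z & \Z/2 & \Z^2\\
8k+6 & K_n(\Z)_\odd & \Z/2 & \Z\oplus K_n(\Z)_\odd & 0\\
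8k+7 & \Z/d_{4k+4} & \Z\oplus\Z/2 & \Z/d_{4k+4} & 0\\
\bottomrule
\end{array}
\end{equation}
Two entries of \cite[Theorem 10.12]{KRO} are incorrect as printed. For $k\geq1$
the group $\KQ_{8k+7,3}(\Z)$ is $\Z^2$ rather than $\Z^2\oplus\Z/2$, and
$\KQ_{2,1}(\Z)$ is $(\Z/2)^2$ rather than $\Z/2$. Remark~\ref{rem:compare} gives
independent checks of both corrections. The results of \cite{KRO} on slices,
rational splittings and Milnor--Witt $K$-theory are neither used nor reproved
here.

\subsubsection*{Notation}

All rings are discrete and carry the trivial involution. We write $\Z_2$ for the
$2$-adic integers and $M_\odd$ for the odd torsion subgroup of an abelian group
$M$. A hat denotes the $2$-completion of a spectrum, or a homotopy group of that
completion; for example, $\hK_n(A)=\pi_n(K(A)^\wedge_2)$. Such groups are
$\Z_2$-modules, and maps of spectra induce $\Z_2$-linear maps. The symbols
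$\KO_n$, $\KU_n$ and $\KSp_n$ denote the \emph{$2$-adic} coefficients of periodic
topological $K$-theory, so that
\[
\KO_n=\Z_2,\ \Z/2,\ \Z/2,\ 0,\ \Z_2,\ 0,\ 0,\ 0
\qquad\text{for } n\equiv0,\dots,7\bmod 8.
\]
For even $i>0$, let $d_i$ be the denominator of $B_i/2i$, where $B_i$ is the
Bernoulli number. Thus $d_2=24$ and $d_4=240$. By von Staudt's theorem $d_i$ has
$2$-adic valuation $2+v_2(i)$, which is also the valuation of $5^i-1$.

\section{Algebraic and hermitian $K$-theory}\label{sec:inputs}

Let $A$ be one of $\Z$, $\R$ and $\CC$. Write $\GW^{[m]}(A)$ for the symmetric
Grothendieck--Witt spectrum of perfect $A$-complexes with duality shifted by $m$,
and $L(A)$ for the $4$-periodic symmetric $L$-theory spectrum. Put
\[
G^w_n(A)=\pi_n\GW^{[-w]}(A).
\]
The construction of $\KQ$ in \cite[\S8.1]{CHN} gives
$\KQ_{n+2w,w}(A)\cong G^w_n(A)$. We need nothing else from motivic homotopy
theory. We call $n$ the degree and $w$ the weight. In the notation of \cite{KRO}
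this group is $\pi_{s+(w)}\KQ_A$ with $s=n+w$.

The following formal properties are proved in \cite{9II}. When $2$ is invertible
they are due to Karoubi \cite{Kar80} and Schlichting \cite{Sch17}.

\begin{theorem}\label{thm:formal}
The following hold naturally in $A$.
\begin{enumerate}
\item There is a cofiber sequence
$\GW^{[m]}(A)\xrightarrow{\Forg}K(A)\xrightarrow{\Hyper}\GW^{[m+1]}(A)$,
and an equivalence $\GW^{[m+4]}(A)\simeq\GW^{[m]}(A)$.
\item There is a cofiber sequence $K(A)_{hC_2}\to\GW^{[m]}(A)\to\Sigma^mL(A)$,
which splits after inverting $2$. Here $C_2$ acts on $K_n(A)$ by $(-1)^m$ times
the usual duality involution.
\item The $K$-theory spectra of nondegenerate symmetric and skew-symmetric forms
map to $\GW^{[0]}(A)$ and $\GW^{[2]}(A)$, respectively. For $A=\R,\CC$ these maps
are connective covers, on which $\Forg$ and $\Hyper$ are, up to sign, the usual
forgetful and hyperbolic maps.
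\end{enumerate}
\end{theorem}

The first part yields the exact \emph{Wood sequence}
\begin{equation}\label{eq:wood}
\cdots\to G^{w-1}_{n+1}(A)\xrightarrow{\eta}G^w_n(A)\xrightarrow{\Forg}K_n(A)
\xrightarrow{\Hyper}G^{w-1}_n(A)\xrightarrow{\eta}G^w_{n-1}(A)\to\cdots
\end{equation}
Since $K(A)$ is connective, the second part yields natural isomorphisms
\begin{equation}\label{eq:negative}
G^w_n(A)\cong L_{n+w}(A)\qquad(n<0).
\end{equation}

\begin{theorem}[{\cite[\S7]{Ran}; see also \cite[\S2]{9III}}]\label{thm:L}
For $s\equiv0,1,2,3\bmod4$, the group $L_s(\Z)$ is $\Z,\Z/2,0,0$, the group
$L_s(\R)$ is $\Z,0,0,0$, and the group $L_s(\CC)$ is $\Z/2,0,0,0$. The map
$L_s(\Z)\to L_s(\R)$ is bijective when $4$ divides $s$.
\end{theorem}

\begin{theorem}\label{thm:KZ}
We have $K_0(\Z)=\Z$ and $K_1(\Z)=\Z/2$. For $n\geq2$ the group $K_n(\Z)$ is given
by the following table, where ``odd'' stands for a finite group of odd order.
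\[
\small
\begin{array}{c|cccccccc}
n&8k&8k+1&8k+2&8k+3&8k+4&8k+5&8k+6&8k+7\\
\midrule
K_n(\Z)&\odd&\Z\oplus\Z/2&\Z/2\oplus\odd&\Z/2d_{4k+2}&\odd&\Z&\odd&\Z/d_{4k+4}
\end{array}
\]
For $i\geq2$, duality acts on $K_{2i-2}(\Z)[1/2]$ and $K_{2i-1}(\Z)[1/2]$ by
$(-1)^i$.
\end{theorem}

The table is \cite[Theorem VI.10.1]{Wei}, with $2$-primary part due to
\cite{RW}. For the involution see \cite[\S3.2]{9III}. Induction on $n$ in
\eqref{eq:wood}, starting from \eqref{eq:negative}, shows that every $G^w_n(\Z)$
is finitely generated. Hence $\hG^w_n(\Z)=G^w_n(\Z)\otimes\Z_2$, and likewise for
$K$-theory.

\begin{theorem}[Suslin \cite{Sus}, Karoubi \cite{Kar84}]\label{thm:suslin}
Over $\R$ and over $\CC$, the $K$-theory spectra of vector spaces, of symmetric
forms, and of skew-symmetric forms map to their connective topological
counterparts by $2$-adic equivalences.
\end{theorem}

The topological spectra are read off from maximal compact subgroups:
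\begin{equation}\label{eq:compact}
\begin{array}{c|c|c|c}
&\text{vector spaces}&\text{symmetric forms}&\text{skew-symmetric forms}\\
\midrule
\R&\ko&\ko\oplus\ko,\ \text{from } O(p)\times O(q)&\ku,\ \text{from } U(p)\\
\CC&\ku&\ko,\ \text{from } O(p)&\ksp,\ \text{from } Sp(p)
\end{array}
\end{equation}
The groups in \eqref{eq:negative} are finitely generated, so completing
$\GW^{[m]}(A)$ commutes with taking its connective cover. Thus
\eqref{eq:compact} describes $\hK_n$, $\hG^0_n$ and $\hG^2_n$ of the two fields
for $n\geq0$.

Finally, we use two facts from topology.
\begin{itemize}
\item[(B)] \emph{Bott periodicity} \cite{Bott}. We have $\KSp\simeq\Sigma^4\KO$.
The cofibers of the standard maps $\KO\to\KU$ and $\KSp\to\KU$ are $\Sigma^2\KO$
and $\Sigma^6\KO$. If $4$ divides $n$, the maps $\KO_n\to\KU_n$,
$\KU_n\to\KSp_n$ and $\KSp_n\to\KU_n$ are injective. The first two are bijective
for $n\equiv0\bmod8$ and have cokernel $\Z/2$ for $n\equiv4\bmod8$.
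\item[(A)] \emph{Adams' elements} \cite[Theorem 1.2]{Ada}. For $r>0$ with
$r\equiv1,2\bmod8$, the $r$-th stable homotopy group of spheres contains an
element $\mu_r$ of order two whose image in $\KO_r$ is nonzero.
\end{itemize}

\section{Hermitian $K$-groups of $\R$ and $\CC$}\label{sec:fields}

\begin{lemma}\label{lem:fields}
\leavevmode
\begin{enumerate}
\item For $n\geq1$ and all $w$, we have $\hG^w_n(\CC)\cong\KO_{n+2w}$.
\item For $n\geq0$ and $w=0,1,2,3$, the group $\hG^w_n(\R)$ is, respectively,
\[
\KO_n\oplus\KO_n,\qquad \KO_{n+1},\qquad \KU_n,\qquad \KO_{n-1}.
\]
If it is finite and nonzero, it equals $\mu_{n-e}\cdot\hG^w_e(\R)$ for some
$e\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The even weights are given by \eqref{eq:compact}. Over $\CC$,
Theorem~\ref{thm:formal}(1) identifies the groups of weights $3$ and $1$ in
positive degrees with those of the cofibers of $\KO\to\KU$ and $\KSp\to\KU$. The
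first statement now follows from (B).

Over $\R$ and in weight zero, $\Forg$ is the sum map $\ko\oplus\ko\to\ko$ and
$\Hyper$ is the diagonal. On homotopy groups the former is surjective and the
latter is injective. The completed Wood sequence therefore gives
\begin{align*}
\hG^1_n(\R)&\cong\coker\bigl(\Hyper\colon\hK_{n+1}(\R)\to\hG^0_{n+1}(\R)\bigr),\\
\hG^3_n(\R)&\cong\ker\bigl(\Forg\colon\hG^0_{n-1}(\R)\to\hK_{n-1}(\R)\bigr).
\end{align*}
These groups are $\KO_{n+1}$ for $n\geq-1$ and $\KO_{n-1}$ for $n\geq0$; in the
case $n=0$ of the latter we use $L_{-1}(\R)=0$. The identifications respect the
action of the stable homotopy groups of spheres. So (A) gives the last claim,
with $e=0,-1,1$ for $w=0,1,3$. In weight $2$ there is nothing to prove.
\end{proof}

The rule $\zeta\mapsto\zeta^5$ defines an automorphism of the field generated by
the roots of unity of $2$-power order. Fix an extension of it to an automorphism
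$\varphi$ of $\CC$. For a functor $E$ from commutative rings to spectra, put
\[
\delta=(\varphi_*-1)\iota_*\colon\hE(\R)\to\hE(\CC).
\]
For $E=\GW^{[-w]}$ we denote the induced map on $\pi_n$ by $\delta^w_n$.

\begin{lemma}\label{lem:delta}
Let $n\geq1$. Then $\delta^w_n=0$ unless $w$ is even and $4$ divides $n$. If $4$
divides $n$, the following hold.
\begin{enumerate}
\item The map $\delta^0_n$ has kernel $\Z_2$ and cokernel $\Z_2/d_{n/2}$.
\item Both $\delta^2_n$ and $\delta\colon\hK_n(\R)\to\hK_n(\CC)$ are injective,
with cokernel isomorphic to $\hK_{n-1}(\Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the target of $\delta^w_n$ has at most two elements, then $\varphi$ acts
trivially on it. Otherwise the target is $\Z_2$ and $4$ divides $n+2w$. If $w$ is
then odd, the source $\KO_{n\pm1}$ is finite. This proves the first statement.

Let $n=2i$ with $i$ even. The automorphism $\varphi$ acts on
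$\hK_*(\CC)=\Z_2[\beta]$ by ring maps. It acts by $5$ on $\hK_2(\CC)$, the
$2$-adic Tate module of $\CC^\times$, and hence by $5^i$ on $\hK_n(\CC)$. By (B)
the groups $\hG^0_n(\CC)$ and $\hG^2_n(\CC)$ embed in $\hK_n(\CC)$. In all three
cases, therefore, $\delta$ is a unit multiple of $d_i\iota_*$. By
\eqref{eq:compact}, the map $\iota_*$ is the sum $\KO_n\oplus\KO_n\to\KO_n$ in
weight $0$, the map $\KU_n\to\KSp_n$ in weight $2$, and the map $\KO_n\to\KU_n$
for $K$-theory. Now compare (B) with Theorem~\ref{thm:KZ}.
\end{proof}

\section{The relative groups of $\Z\to\R$}\label{sec:relative}

Let $\hE(\R,\Z)$ be the cofiber of $\hE(\Z)\to\hE(\R)$. Because $\varphi\iota$ and
$\iota$ agree on $\Z$, the map $\delta$ factors as
\[
\hE(\R)\longrightarrow\hE(\R,\Z)\xrightarrow{\ f\ }\hE(\CC),
\]
naturally in $E$. Explicitly, the two embeddings define a map from the pushout
$P=\hE(\R)\sqcup_{\hE(\Z)}\hE(\R)$ to $\hE(\CC)$. The fiber of the fold map
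$P\to\hE(\R)$ is $\hE(\R,\Z)$, and $f$ is the restriction to this fiber.

Write $X^w_n$ for $\pi_n\hE(\R,\Z)$ when $E=\GW^{[-w]}$, and $Y_n$ when $E=K$. The
construction is exact in $E$. So these groups form an exact sequence like
\eqref{eq:wood}, which $f$ maps to the completed Wood sequence of $\CC$.

\begin{lemma}\label{lem:Y}
The group $Y_n$ vanishes if $n$ is odd or $n\leq2$. For even $n\geq4$, the map
$f\colon Y_n\to\hK_n(\CC)$ is bijective as soon as it is surjective.
\end{lemma}

\begin{proof}
Let $u_n\colon\hK_n(\Z)\to\hK_n(\R)$ be the natural map, so that
\[
0\to\coker u_n\to Y_n\to\ker u_{n-1}\to0
\]
is exact. By Theorem~\ref{thm:KZ} and (A), the map $u_n$ is
\begin{itemize}
\item bijective if $n\leq1$ or $n\equiv2\bmod4$;
\item surjective with kernel $\Z_2$ if $1<n\equiv1\bmod4$, since for
$n\equiv1\bmod8$ the image of $\mu_n$ splits it;
\item a map to the zero group if $n\equiv3\bmod4$;
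\item a map from the zero group if $0<n\equiv0\bmod4$.
\end{itemize}
This gives the vanishing. It also gives $Y_n\cong\Z_2$ for $2<n\equiv2\bmod4$,
and a surjection $\Z_2\to\Z_2$ is bijective. For $0<n\equiv0\bmod4$ we obtain an
extension
\[
0\to\hK_n(\R)\to Y_n\to\hK_{n-1}(\Z)\to0.
\]
On the subgroup, $f$ is the injective map $\delta$. If $f$ is surjective, so is
the induced map $\hK_{n-1}(\Z)\to\coker\delta$. These two groups have the same
finite order by Lemma~\ref{lem:delta}(2), so $f$ is injective.
\end{proof}

\begin{lemma}\label{lem:low}
Let $n\leq3$. Then $\eta\colon X^w_n\to X^{w+1}_{n-1}$ is bijective, and
\[
X^w_n\cong\begin{cases}\Z/2&n+w\equiv2\bmod4\\0&\text{otherwise.}\end{cases}
\]
The boundary map $\partial\colon X^w_n\to\hG^w_{n-1}(\Z)$ is split injective.
Hence for $n\leq2$ there is a split exact sequence
\begin{equation}\label{eq:low}
0\to X^w_{n+1}\to\hG^w_n(\Z)\to\hG^w_n(\R)\to0.
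\end{equation}
\end{lemma}

\begin{proof}
The map $\eta$ is bijective because $Y_n=Y_{n-1}=0$. For $n<0$,
Theorem~\ref{thm:L} and \eqref{eq:negative} give the stated value of $X^w_n$, and
show that $\partial$ is bijective whenever $X^w_n\neq0$. The value for all
$n\leq3$ follows by applying $\eta^4$, which preserves $n+w$. If $X^w_n\neq0$,
then $\eta^4\partial=\pm\partial\eta^4$ is bijective, so $\partial$ is split
injective.
\end{proof}

The next lemma starts the induction. It rests on the fact that $\SO_2(\Z)$ has
$5-1$ elements.

\begin{lemma}\label{lem:rotation}
The map $f\colon X^0_2\to\hG^0_2(\CC)$ is an isomorphism of groups of order two.
\end{lemma}

\begin{proof}
It suffices to show that this map is nonzero. Let $E(A)=\Sigma^\infty B\SO_2(A)$,
where $\SO_2(A)$ is the discrete group of matrices
$\left(\begin{smallmatrix}a&-b\\b&a\end{smallmatrix}\right)$ with $a^2+b^2=1$. Its
action on the form $\langle1,1\rangle$ gives a natural map
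$\Sigma^\infty_+B\SO_2(A)\to\GW^{[0]}(A)$, which we restrict to the summand
$E(A)$.

The coordinate $a+b\sqrt{-1}$ identifies
$\SO_2(\Z)\subset\SO_2(\R)\subset\SO_2(\CC)$ with
$C_4\subset S^1\subset\CC^\times$. It commutes with $\varphi$, because $\varphi$
fixes $\sqrt{-1}$. Let $C_{2^\infty}$ be the group of roots of unity of $2$-power
order. For $A=\R,\CC$ the quotient $\SO_2(A)/C_{2^\infty}$ is uniquely
$2$-divisible, so the first map in
\[
BC_{2^\infty}\to B\SO_2(A)\to B\SO_2(A)^{\mathrm{top}}\simeq\CC P^\infty
\]
is an isomorphism on mod $2$ homology. So is the composite, by the homology of
cyclic groups. It follows that $\iota_*\colon\pi_2\hE(\R)\to\pi_2\hE(\CC)$ is an
isomorphism between copies of $\Z_2$. Moreover, $\varphi$ acts on the target as
the fifth power map of the circle does, that is, by $5$. If $g\in\pi_2\hE(\R)$ is
the generator given by $\CC P^1\subset\CC P^\infty$, we obtain
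\[
\delta(g)=4\,\iota_*g.
\]

The map $BC_4\to\CC P^\infty$ is the circle bundle of the fourth tensor power of
the tautological line bundle. Hence $\hE(\R,\Z)$ is the completed suspension
spectrum of the Thom space of that tensor power. The Euler class is four times a
generator, so $g$ maps to $4x$ for a generator $x$ of
$\pi_2\hE(\R,\Z)\cong\Z_2$. Thus $4f(x)=4\iota_*g$ in the torsion-free group
$\pi_2\hE(\CC)$, and therefore $f(x)=\iota_*g$.

The image of $\iota_*g$ in $\hG^0_2(\CC)=\pi_2BO$ is nonzero, because
$\pi_1\SO(2)\to\pi_1O$ is surjective. By naturality, $f$ is nonzero on the image
of $x$ in $X^0_2$.
\end{proof}

\begin{theorem}\label{thm:relative}
For $n\geq3$ and all $w$, the maps $f\colon X^w_n\to\hG^w_n(\CC)$ and
$f\colon Y_n\to\hK_n(\CC)$ are isomorphisms.
\end{theorem}

\begin{proof}
For odd $n$, both $Y_n$ and $\hK_n(\CC)$ vanish. By Lemmas~\ref{lem:fields}
and~\ref{lem:low}, both $X^w_3$ and $\hG^w_3(\CC)$ have order two if
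$w\equiv-1\bmod4$ and vanish otherwise. On $X^{-1}_3$ the composite
$\eta f=f\eta$ is nonzero by Lemmas~\ref{lem:low} and~\ref{lem:rotation}. This
proves the theorem for $n=3$.

Now let $n\geq4$ be even, and assume the theorem in degree $n-1$. We prove it in
degrees $n$ and $n+1$. For every $w$ there is a commutative diagram with exact
rows, whose vertical maps are $f$:
\begin{equation}\label{eq:ladder}
\begin{tikzcd}[column sep=1.3em]
0\ar[r]&X^{w-1}_{n+1}\ar[r,"\eta"]\ar[d]&X^w_n\ar[r,"\Forg"]\ar[d]&
Y_n\ar[r,"\Hyper"]\ar[d]&X^{w-1}_n\ar[r,"\eta"]\ar[d]&
X^w_{n-1}\ar[r]\ar[d,"\cong"]&0\\
0\ar[r]&\hG^{w-1}_{n+1}(\CC)\ar[r]&\hG^w_n(\CC)\ar[r]&\hK_n(\CC)\ar[r]&
\hG^{w-1}_n(\CC)\ar[r]&\hG^w_{n-1}(\CC)\ar[r]&0
\end{tikzcd}
\end{equation}

First choose a weight $v$ with $n+2v\equiv0\bmod8$. Lemma~\ref{lem:fields} gives
\[
\hG^v_n(\CC)\cong\Z_2,\qquad
\hG^{v+1}_{n-1}(\CC)\cong\Z/2,\qquad
\hG^{v-1}_n(\CC)=0.
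\]
The right end of \eqref{eq:ladder} for $w=v+1$ provides an element $y\in X^v_n$
with $\eta f(y)\neq0$ in $\Z/2$. Then $f(y)$ is not divisible by $2$, so it
generates the $\Z_2$-module $\hG^v_n(\CC)$. The lower row for $w=v$ shows that
$\Forg\colon\hG^v_n(\CC)\to\hK_n(\CC)$ is surjective. Hence $f(\Forg\,y)$
generates $\hK_n(\CC)$. By Lemma~\ref{lem:Y}, the map $f$ is bijective on $Y_n$.

Now let $w$ be arbitrary. Since $f$ is bijective on $Y_n$ and on $X^w_{n-1}$, it
is surjective on $X^{w-1}_n$. This holds for all weights, so $f$ is also
surjective on $X^w_n$. The five lemma then shows that $f$ is bijective on
$X^{w-1}_n$. This settles degree $n$. The groups of degree $n+1$ are the kernels
of $\Forg$ in \eqref{eq:ladder}, so $f$ is bijective on them as well.
\end{proof}

\section{The hermitian $K$-groups of the integers}\label{sec:integers}

\begin{proposition}\label{prop:split}
For $n\geq2$ and all $w$, there is a split exact sequence
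\[
0\to\coker\delta^w_{n+1}\to\hG^w_n(\Z)\to\ker\delta^w_n\to0.
\]
\end{proposition}

\begin{proof}
Consider the exact sequence
\[
\hG^w_{n+1}(\R)\to X^w_{n+1}\to\hG^w_n(\Z)\to\hG^w_n(\R)\to X^w_n.
\]
The map $f$ is bijective on $X^w_{n+1}$ and injective on $X^w_n$. This follows
from Theorem~\ref{thm:relative}, together with Lemmas~\ref{lem:low}
and~\ref{lem:rotation} when $n=2$. Composing the outer arrows with $f$ gives
$\delta^w_{n+1}$ and $\delta^w_n$, which yields the short exact sequence.

By Lemma~\ref{lem:fields}(2), the $\Z_2$-module $\hG^w_n(\R)$ is either free or
of the form $\mu_{n-e}\cdot\hG^w_e(\R)$ with $e\leq1$. In the first case
$\ker\delta^w_n$ is free, and the sequence splits. In the second case,
$\hG^w_e(\Z)\to\hG^w_e(\R)$ is surjective by \eqref{eq:low}. So the subgroup
$\mu_{n-e}\cdot\hG^w_e(\Z)$ of $\hG^w_n(\Z)$ maps onto $\hG^w_n(\R)$. As
$2\mu_{n-e}=0$, this is a surjection of $\mathbb{F}_2$-vector spaces, and it has a
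section.
\end{proof}

Since $G^w_n(\Z)=\KQ_{n+2w,w}(\Z)$ is $4$-periodic in $w$, the following theorem
covers all bidegrees.

\begin{theorem}\label{thm:main}
For $n<0$ we have
\[
\KQ_{n+2w,w}(\Z)\cong
\begin{cases}
\Z&n+w\equiv0\bmod4\\
\Z/2&n+w\equiv1\bmod4\\
0&n+w\equiv2,3\bmod4.
\end{cases}
\]
For $n=0,1$ the groups are
\[
\begin{array}{c|c|c|c|c}
\toprule
n&\KQ_{n,0}(\Z)&\KQ_{n+2,1}(\Z)&\KQ_{n+4,2}(\Z)&\KQ_{n+6,3}(\Z)\\
\midrule
0&\Z^2&(\Z/2)^2&\Z&0\\
1&(\Z/2)^3&\Z/2&0&\Z\\
\bottomrule
\end{array}
\]
For $n\geq2$ they are given by the table \eqref{eq:table}.
\end{theorem}

\begin{proof}
The case $n<0$ is \eqref{eq:negative} together with Theorem~\ref{thm:L}. Let
$n\geq0$. The finitely generated group $G^w_n(\Z)$ is determined by its odd
torsion and its $2$-completion.

By Theorem~\ref{thm:formal}(2),
\[
G^w_n(\Z)[1/2]\cong L_{n+w}(\Z)[1/2]\oplus\bigl(K_n(\Z)[1/2]\bigr)_{C_2}.
\]
The first summand is torsion-free, and so is the second for $n\leq1$. For
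$n\geq2$, Theorem~\ref{thm:KZ} shows that $C_2$ acts by
$(-1)^{w+\lfloor n/2\rfloor+1}$. Thus the odd torsion of $G^w_n(\Z)$ is
$K_n(\Z)_\odd$ if $w$ is odd and $n\equiv0,1\bmod4$, or if $w$ is even and
$n\equiv2,3\bmod4$. It vanishes otherwise.

For $n=0,1$, Lemma~\ref{lem:low} says that $\hG^w_n(\Z)$ is $\hG^w_n(\R)$, with an
additional summand $\Z/2$ when $n+w\equiv1\bmod4$. Lemma~\ref{lem:fields}(2) then
gives the two displayed rows.

For $n\geq2$, Lemmas~\ref{lem:fields} and~\ref{lem:delta} give the following pairs
$(\coker\delta^w_{n+1},\ker\delta^w_n)$. In weights $1$ and $3$ they are simply
$(\KO_{n+3},\KO_{n+1})$ and $(\KO_{n-1},\KO_{n-1})$.
\[
\begin{array}{c|c|c|c|c}
\toprule
n&w=0&w=1&w=2&w=3\\
\midrule
8k  &(\Z/2,\ \Z_2)&(0,\ \Z/2)&(0,\ 0)&(0,\ 0)\\
8k+1&(\Z/2,\ (\Z/2)^2)&(\Z_2,\ \Z/2)&(0,\ 0)&(\Z_2,\ \Z_2)\\
8k+2&(0,\ (\Z/2)^2)&(0,\ 0)&(0,\ \Z_2)&(\Z/2,\ \Z/2)\\
8k+3&(\Z_2/d_{4k+2},\ 0)&(0,\ \Z_2)&(\Z_2/2d_{4k+2},\ 0)&(\Z/2,\ \Z/2)\\
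8k+4&(0,\ \Z_2)&(0,\ 0)&(\Z/2,\ 0)&(0,\ 0)\\
8k+5&(0,\ 0)&(\Z_2,\ 0)&(\Z/2,\ 0)&(\Z_2,\ \Z_2)\\
8k+6&(0,\ 0)&(\Z/2,\ 0)&(0,\ \Z_2)&(0,\ 0)\\
8k+7&(\Z_2/d_{4k+4},\ 0)&(\Z/2,\ \Z_2)&(\Z_2/d_{4k+4},\ 0)&(0,\ 0)\\
\bottomrule
\end{array}
\]
By Proposition~\ref{prop:split}, the $2$-completion of $G^w_n(\Z)$ is the direct
sum of the two entries. Adding the odd torsion gives \eqref{eq:table}.
\end{proof}

\begin{remark}\label{rem:compare}
The statement of \cite[Theorem 10.12]{KRO} uses the motivic cohomology of $\Z$.
To translate it, take $0\leq w\leq3$, put $s=n+w$, and use the known isomorphisms
\cite{Lev}, \cite[Chapter VI]{Wei}
\[
H^{1,i}\cong\begin{cases}\Z/d_i&i\text{ even}\\ \Z\oplus\Z/2&i\text{ odd}\end{cases}
\qquad
H^{2,i}\cong\begin{cases}\Z/2\oplus K_{2i-2}(\Z)_\odd&i\text{ even}\\
K_{2i-2}(\Z)&i\text{ odd}\end{cases}
\]
for $i\geq2$. The group called $A_i$ there is $K_{2i-2}(\Z)_\odd$, and the
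nontrivial extension in weight $2$ is $\Z/2d_{4k+2}$. In row $8m$ and weight $2$
one should read $A_{4m}$ for $A_{4m+4}$, in accordance with the table in the
introduction of \cite{KRO}. The two statements then agree, apart from the
following entries.
\begin{enumerate}
\item The group $\KQ_{2,1}(\Z)$ is printed as $\Z/2$. However, the Wood sequence
$K_1(\Z)\to\KQ_{1,0}(\Z)\to\KQ_{2,1}(\Z)$ is exact, and its first two terms have
orders $2$ and $8$, also according to \cite{KRO}. So its third term has at least
four elements.
\item For $k\geq1$ the group $\KQ_{8k+7,3}(\Z)$ is printed as $\Z^2\oplus\Z/2$. It
is $\pi_{8k}$ of the fiber of $\Forg\colon\GW^{[0]}(\Z)\to K(\Z)$, that is,
Karoubi's group ${}_1V_{8k}(\Z)$. By \cite{9III} and localization in $K$-theory it
agrees $2$-locally with ${}_1V_{8k}(\Z[1/2])$. The latter is $\Z^2$ up to odd
torsion by \cite[Theorem 1.4]{BKO}, which confirms our value.
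\end{enumerate}
\end{remark}

\end{document}
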